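\documentclass[10pt]{article}

\usepackage{hyperref}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title{Elementary proof of the sharp symmetrized Talagrand inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive the sharp symmetrized Talagrand inequality from the inequalities of Cauchy--Schwarz and Jensen. The two measures are coupled by sampling their coordinates from the same uniform variables, in opposite orders.
\end{abstract}

\section{Introduction}

This note contains a short, self-contained proof of the following transport-entropy inequality of Fathi. We write $\gamma$ for the standard Gaussian measure on $\RR^n$, $W_2$ for the quadratic Wasserstein distance, and $D$ for relative entropy.

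\begin{theorem}[{\cite[Th.~1.1]{F}}]\label{thm:main}
Let $\mu$ and $\nu$ be probability measures on $\RR^n$ with finite second moments. If $\mu$ has mean zero, then
\begin{align}
W_2(\mu,\nu)^2 \leq 2D(\mu\|\gamma) + 2D(\nu\|\gamma). \label{eq:main}
\end{align}
\end{theorem}

Taking $\mu=\gamma$ gives Talagrand's inequality \cite{Tal}. As shown in \cite{F}, the general case is dual to the functional Blaschke--Santal\'o inequality: if $\varphi(x)+\psi(y)\geq\langle x,y\rangle$ for all $x,y\in\RR^n$, and $e^{-\varphi}$ has its barycenter at the origin, then
\begin{align}
\int_{\RR^n} e^{-\varphi(x)}dx \int_{\RR^n} e^{-\psi(y)}dy \leq (2\pi)^n. \label{eq:santalo}
\end{align}
The first proofs of \eqref{eq:santalo}, by Ball \cite{Ball} for even functions and by Artstein-Avidan, Klartag and Milman \cite{AKM} without symmetry, went through convex bodies. Lehec \cite{L09} found a direct proof by induction on the dimension, and heat flow proofs of the even case appear in \cite{NT,CGNT}. Passing from \eqref{eq:santalo} to \eqref{eq:main} takes a further argument, based on Kantorovich duality and a recentering. On the real line, Tsuji \cite{Tsu} gave another proof of \eqref{eq:main}.

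The work closest to ours is stochastic. Courtade, Fathi and Mikulincer \cite{CFM} proved \eqref{eq:main} by representing one measure with a Brownian motion and the other with its time reversal. Lehec \cite{L25} then shortened their argument, working with \eqref{eq:santalo} and observing that the forward and backward drifts at a given time are independent. His proof is the simplest earlier one we know. It is brief, but it takes as input Borell's stochastic control formula \cite{Bor}, together with the existence of an optimal drift and the value of its mean \cite{L13}.

We borrow two ideas from these papers: reversal from \cite{CFM}, and the use of independence to dispose of a cross term from \cite{L25}. Our observation is that it suffices to reverse the order of the \emph{coordinates} in the classical triangular construction of Rosenblatt \cite{Ros} and Knothe \cite{Kno}. The problem then becomes one-dimensional, much as in the tensorization arguments of Marton \cite{Mar} and Talagrand \cite{Tal}, and the one-dimensional case takes a few lines. The proof uses no stochastic calculus, no representation formula for the entropy, no duality and no theorem on optimal transport. It applies directly to arbitrary densities, so there is no approximation step either.

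\section{The Elementary Proof}

For a random vector $X$ with density $p$, let $h(X) := -\EE[\log p(X)]$ be its differential entropy. We may assume that the right side of \eqref{eq:main} is finite. Then $X\sim\mu$ has a density and finite entropy, with $2D(\mu\|\gamma) = \EE\|X\|^2 + n\log(2\pi) - 2h(X)$, and similarly for $Y\sim\nu$. Hence every coupling $(X,Y)$ of $\mu$ and $\nu$ satisfies
\begin{align}
D(\mu\|\gamma) + D(\nu\|\gamma) - \tfrac12\EE\|X-Y\|^2 = \EE\langle X,Y\rangle - h(X) - h(Y) + n\log(2\pi), \label{eq:deficit}
\end{align}
and our task is to find one for which the right side is nonnegative.

We begin on the line. The idea is to replace two increasing functions by a single one, whose slope is the geometric mean of their slopes. This preserves the sum of the entropies and can only lower the covariance. What remains is the usual proof that Gaussians maximize entropy.\footnote{Geometric means are a familiar device for \eqref{eq:santalo} in dimension one, where they enter through the multiplicative Pr\'ekopa--Leindler inequality; see \cite{L09}.}

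\begin{lemma}\label{lem:line}
Let $U$ be uniform on $(0,1)$, and let $f,g:(0,1)\to\RR$ be nondecreasing. If $f(U)$ and $g(U)$ have densities, finite variances and finite entropies, then
\begin{align}
\Cov(f(U),g(U)) \geq h(f(U)) + h(g(U)) - \log(2\pi). \label{eq:line}
\end{align}
\end{lemma}

\begin{proof}
Call the densities $p$ and $q$. The functions $a := 1/(p\circ f)$ and $b := 1/(q\circ g)$ are positive and finite a.e., and will serve as the slopes. Indeed, for $u<v$,
\[
\int_u^v a \leq \EE\left[\frac{\mathbf{1}\{f(u)\leq f(U)\leq f(v)\}}{p(f(U))}\right] \leq f(v)-f(u),
\]
and likewise for $b$ and $g$. Let $r$ be an indefinite integral of $\sqrt{ab}$. By Cauchy--Schwarz,
\begin{align}
(r(v)-r(u))^2 \leq \left(\int_u^v a\right)\left(\int_u^v b\right) \leq (f(v)-f(u))(g(v)-g(u)). \label{eq:CS}
\end{align}
In particular $r\in L^2(0,1)$, and we choose the constant of integration so that $\int_0^1 r=0$. Integrating \eqref{eq:CS} over $0<u<v<1$ gives $\int_0^1 r^2 \leq \Cov(f(U),g(U))$. Also, $h(f(U))+h(g(U)) = \int_0^1\log(ab) = 2\int_0^1\log r'$. So, by Jensen's inequality and the substitution $t=r(u)$,
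\begin{align}
h(f(U))+h(g(U)) - \Cov(f(U),g(U)) \leq 2\int_0^1\log\big(r'e^{-r^2/2}\big) \leq 2\log\int_0^1 r'e^{-r^2/2} \leq \log(2\pi), \label{eq:Jensen}
\end{align}
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $x_{<i}=(x_1,\dots,x_{i-1})$ and $y_{>i}=(y_{i+1},\dots,y_n)$. Factor the densities of $\mu$ and $\nu$ into conditional densities, in opposite orders:
\[
p(x)=\prod_{i=1}^n p_i(x_i\,|\,x_{<i}), \qquad q(y)=\prod_{i=1}^n q_i(y_i\,|\,y_{>i}).
\]
Let $f_i(\cdot\,|\,x_{<i})$ and $g_i(\cdot\,|\,y_{>i})$ be the quantile functions of these conditional densities. With $U_1,\dots,U_n$ independent and uniform on $(0,1)$, define recursively
\[
X_i := f_i(U_i\,|\,X_{<i}) \quad (i=1,\dots,n), \qquad Y_i := g_i(U_i\,|\,Y_{>i}) \quad (i=n,\dots,1).
\]
Then $X\sim\mu$ and $Y\sim\nu$. Moreover, $X_{<i}$ is a function of $U_{<i}$, and $Y_{>i}$ is a function of $U_{>i}$.

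Let $\EE_i$ denote integration over $U_i$ alone. When the other uniform variables are frozen, $X_i$ and $Y_i$ are nondecreasing functions of $U_i$, with densities $p_i(\cdot\,|\,X_{<i})$ and $q_i(\cdot\,|\,Y_{>i})$. Lemma \ref{lem:line} therefore gives,\footnote{All terms in \eqref{eq:conditional} are integrable, so by Fubini's theorem the hypotheses of the lemma hold a.s. To check this for the logarithms, note that $\log t\leq t$ gives $-\log p_i(X_i|X_{<i})\leq X_i^2/2+e^{-X_i^2/2}/p_i(X_i|X_{<i})$, and the right side has mean at most $\EE[X_i^2]/2+\sqrt{2\pi}$. Thus the $n$ variables $-\log p_i(X_i|X_{<i})$ have integrable positive parts. Their sum $-\log p(X)$ is integrable, so each of them is. The same applies to $q$.} almost surely,
\begin{align}
\EE_i[X_iY_i] - \EE_i[X_i]\,\EE_i[Y_i] \geq -\EE_i[\log p_i(X_i\,|\,X_{<i})] - \EE_i[\log q_i(Y_i\,|\,Y_{>i})] - \log(2\pi). \label{eq:conditional}
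\end{align}
Now $\EE_i[X_i]$ depends only on $U_{<i}$, while $\EE_i[Y_i]$ depends only on $U_{>i}$. They are thus independent, and their product has mean $\EE[X_i]\,\EE[Y_i]=0$. Taking expectations in \eqref{eq:conditional} and summing over $i$, we obtain
\[
\EE\langle X,Y\rangle \geq h(X)+h(Y)-n\log(2\pi).
\]
By \eqref{eq:deficit}, this proves \eqref{eq:main}.
\end{proof}

\section{Remarks on the Coupling}

\noindent{\bf Equality cases:} The proof also recovers the extremizers found in \cite{F}: when its right side is finite, \eqref{eq:main} is an equality if and only if $\mu=N(0,C)$ and $\nu=N(\theta,C^{-1})$ for some positive definite matrix $C$ and some $\theta\in\RR^n$.

For such a pair, $h(X)+h(Y)-n\log(2\pi)=n$, while Cauchy--Schwarz shows that every coupling has $\EE\langle X,Y\rangle=\EE\langle C^{-1/2}X,C^{1/2}(Y-\theta)\rangle\leq n$. Equality then follows from \eqref{eq:deficit} and Theorem \ref{thm:main}.

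Conversely, equality in \eqref{eq:main} forces a.s.\ equality in \eqref{eq:conditional} for each $i$. By Proposition \ref{prop:equality} below, the case $i=1$ shows that $X_1$ is Gaussian with $\Var(X_1)\Var(Y_1\,|\,Y_{>1})=1$, and the case $i=n$ shows that $Y_n$ is Gaussian. Since \eqref{eq:main} does not depend on the choice of orthonormal basis, these conclusions hold in every such basis. All one-dimensional projections of $\mu$ and $\nu$ are therefore Gaussian, so $\mu=N(0,C)$ and $\nu=N(\theta,\Sigma)$, with $C$ and $\Sigma$ nonsingular because densities exist. The variance identity now says that $C_{11}=(\Sigma^{-1})_{11}$ in every orthonormal basis, whence $\Sigma=C^{-1}$.

\begin{proposition}\label{prop:equality}
If equality holds in \eqref{eq:line}, then $f(U)$ and $g(U)$ are Gaussian, with reciprocal variances.
\end{proposition}

\begin{proof}
Let $\Phi$ be the standard normal distribution function. Equality throughout \eqref{eq:Jensen} gives $r'e^{-r^2/2}=\sqrt{2\pi}$ a.e., that is, $(\Phi\circ r)'=1$ a.e. As $\Phi\circ r$ is locally absolutely continuous and maps $(0,1)$ into itself, $r=\Phi^{-1}$. Both inequalities in \eqref{eq:CS} must also be equalities for a.e.\ pair $u<v$. The first makes $a/b$ a.e.\ equal to a constant $\sigma^2$, with $\sigma>0$, so that $a=\sigma r'$ and $b=\sigma^{-1}r'$. The second then shows that $f-\sigma\Phi^{-1}$ and $g-\sigma^{-1}\Phi^{-1}$ are a.e.\ constant.
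\end{proof}

\noindent{\bf Why the orders must be opposite:} If both vectors were sampled in the same order, as in the usual Knothe--Rosenblatt coupling, the analogue of \eqref{eq:conditional} would still hold. However, both conditional means would be functions of $U_{<i}$, and they could be negatively correlated.

This already happens for extremal pairs in the plane. Put $Z_i=\Phi^{-1}(U_i)$, fix $t\neq0$, and let $\mu=N(0,C)$ be the law of $X=(Z_1,\,tZ_1+Z_2)$. For $\nu=N(0,C^{-1})$, sampling in the opposite order and in the same order produces, respectively,
\[
Y=(Z_1-tZ_2,\;Z_2) \qquad\text{and}\qquad \widetilde Y=\frac{1}{\sqrt{1+t^2}}\big((1+t^2)Z_1,\;Z_2-tZ_1\big).
\]
By \eqref{eq:deficit}, a coupling of this pair proves \eqref{eq:main} only if its expected inner product is at least $2$. We have $\EE\langle X,Y\rangle=2$, whereas $\EE\langle X,\widetilde Y\rangle=2/\sqrt{1+t^2}<2$. This is the counterpart, for coordinates, of the observation in \cite{CFM} that linearly coupled Brownian motions miss the extremal couplings.

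\end{document}
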